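# A Short Proof of the Shortest-Path Threshold in Robust Adaptive Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit adaptive routing on a directed graph whose random arc costs have distributions known either exactly or only through ambiguity sets. Flajolet, Blandin and Jaillet showed that, for a broad class of risk functions, optimal policies follow the shortest-path tree for the worst-case mean costs once the remaining budget is low enough. We derive the nominal and robust versions of their theorem, under both of their asymptotic hypotheses, from one chain of three inequalities. A variant of the argument identifies exactly which increasing risk functions have this property on every graph.

## 1. Introduction

### 1.1. Motivation

A traveler who has a budget and faces random arc costs may do best by returning to a node already visited. Before an optimal strategy can be computed or stored, one needs to know that such detours eventually stop. The main theorem of Flajolet, Blandin and Jaillet (2018), hereafter FBJ, provides this guarantee. Below a threshold on the remaining budget, optimal policies use only arcs of the shortest-path tree for the mean costs, or for the worst-case mean costs when the distributions are ambiguous. The dynamic programs and algorithms of FBJ start from this threshold.

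We give a short proof based on the following observation. Leaving the tree multiplies the worst-case expected remaining cost by at least a fixed factor $\rho>1$. At low budgets, the relevant slopes of the risk function differ by a factor smaller than $\rho$, so they cannot make up for the detour.

### 1.2. Related Work

Three lines of work bear on the result.

- **The original proof.** FBJ prove the nominal and robust statements separately, as Theorems 1 and 2 of the arXiv version. We know of no other proof. We keep three of their ideas: comparing with a policy that follows the tree, testing against distributions of largest mean, and bounding the risk function linearly, which they do under condition (b) below. What we add is that only the *ratio* of the two slopes matters. Linear bounds then also handle condition (a), where the slopes and even their difference may be unbounded.
- **Thresholds in Markov decision processes.** Baier et al. (2017) and Piribauer et al. (2022) establish *saturation points*, beyond which optimal decisions need no memory, for conditional and variance-penalized expectations. Liu and Koenig (2006) plan with general utility functions of the accumulated reward. These works concern models with known transition probabilities, and we use none of their results.
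- **Classical tools.** Comparing marginal utilities by integrating $-f''/f'$ goes back to Pratt (1964). The optimality of shortest paths for expected cost is a special case of Bertsekas and Tsitsiklis (1991). We prove what we need of it by the conditioning argument behind Wald's identity.

Table 1 compares the two proofs.

**Table 1.** Ingredients of the proofs.

| Step | FBJ | This paper |
|---|---|---|
| Condition (a) | two second-order Taylor expansions with random intermediate points, then remainder estimates | inequality (5) |
| Condition (b) | a separate first-order argument | inequality (5) |
| Robust problem | a second proof, using the existence of a worst-case family of distributions | inequality (5) |
| Expected cost of an adaptive strategy | invoked as known | proved directly |

### 1.3. Contributions

1. We give a self-contained proof of both theorems of FBJ. It uses no second-order expansion, no dynamic programming equation, and no existence result for a worst-case scenario.
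2. We add two complements, on which that proof does not depend. One treats weaker notions of optimality, and the other replaces the hypotheses of FBJ by a necessary and sufficient condition.

Section 2 describes the model, Section 3 contains the theorem and its proof, and Section 4 states the complements.

**Notations.** We write $\mathbb E_{c\sim p}$ for expectation when $c$ has law $p$. All functions, strategies and scenarios are Borel measurable.

## 2. Problem Formulation

### 2.1. Nominal and robust problems

Let $\mathcal G=(\mathcal V,\mathcal A)$ be a finite directed graph in which the destination $d$ can be reached from every node. Each arc $(i,j)$ carries a set $\mathcal P_{ij}$ of possible cost distributions.

**Assumption 1.** Each $\mathcal P_{ij}$ is a non-empty, weakly closed set of probability measures on $[\delta^{\inf},\delta^{\sup}]$, where $0<\delta^{\inf}\le\delta^{\sup}<\infty$.

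A *scenario* is a family $\mathbf p=(p^\tau_{ij})$, indexed by arcs and by $\tau\ge0$, with $p^\tau_{ij}\in\mathcal P_{ij}$. A traveler who enters $(i,j)$ after spending $\tau$ pays a fresh draw from $p^\tau_{ij}$. A *strategy*, or *policy*, $\pi$ selects the next arc, possibly at random, as a function of the nodes and costs seen so far. The trip ends at $d$, and $X_\pi$ is its total cost.

Given a source $s$, a budget $T$ and a risk function $f$, the *robust problem* is

$$\sup_\pi\ \inf_{\mathbf p}\ \mathbb E_{\mathbf p}[f(T-X_\pi)].\tag{1}$$

A trip that never ends has $X_\pi=\infty$ and earns $\lim_{-\infty}f$. The *nominal problem* is the case where every $\mathcal P_{ij}$ is a singleton.

A history that ends at node $i$ with remaining budget $t$ leaves the subproblem of maximizing

$$W_{i,t}(\pi)=\inf_{\mathbf p}\ \mathbb E_{\mathbf p}[f(t-X_\pi)]$$

over strategies that start at $i$. As in FBJ, optimal policies are understood to obey Bellman's principle.

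**Definition 1.** A policy is *optimal* if, after every history and given any next arc that it selects with positive probability, its continuation maximizes $W_{i,t}$ at the current state $(i,t)$.

The proofs of FBJ begin by reducing to deterministic policies that solve every subproblem. Definition 1 includes all such policies and also allows randomization. Weaker definitions are treated in Section 4.1.

### 2.2. The shortest-path tree

Let $m_{ij}=\max_{p\in\mathcal P_{ij}}\mathbb E_{c\sim p}[c]$. The maximum is attained because $\mathcal P_{ij}$ is weakly compact. Let $\mathbf p^*$ be a scenario that uses a fixed maximizer on each arc.

The *length* of a walk is the sum of $m_{ij}$ over its arcs, and $M_i$ is the least length of a walk from $i$ to $d$. The shortest-path tree $\mathcal T$ consists of the arcs with $m_{ij}+M_j=M_i$. As in FBJ, tied arcs are all kept.

Since $M$ strictly decreases along $\mathcal T$, a strategy that follows $\mathcal T$ crosses fewer than $|\mathcal V|$ arcs and pays at most $\alpha=|\mathcal V|\,\delta^{\sup}$. Since the graph is finite, we can fix a real number $\rho>1$ such that

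$$m_{ij}+M_j\ \ge\ \rho M_i\qquad\text{for every arc }(i,j)\notin\mathcal T.\tag{2}$$

## 3. Characterization of optimal policies

**Theorem 1** (FBJ, Theorems 1 and 2).

*Case 1. Suppose that, on some half-line $(-\infty,T_1)$, one of the following holds:*

*(a) $f$ is $C^2$, increasing and concave, and $f''(t)/f'(t)\to0$ as $t\to-\infty$;*

*(b) $f$ is $C^1$, and $f'(t)$ has a finite positive limit as $t\to-\infty$.*

*Then there is a threshold $T_f$, independent of $T$, such that every optimal policy for (1) uses only arcs of $\mathcal T$ once the cost spent exceeds $T-T_f$.*

*Case 2. Suppose that $f$ vanishes on $(-\infty,T_f)$. Then it is optimal to follow $\mathcal T$ once the cost spent exceeds $T-T_f$.*

**Proof.** The cost spent exceeds $T-T_f$ exactly when the remaining budget $t$ is below $T_f$. In Case 2, every continuation then earns $0$, so every continuation is optimal. We turn to Case 1.

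*Slopes.* For $t$ sufficiently negative, the numbers

$$\lambda(t)=\inf_{(-\infty,\,t]}f',\qquad \Lambda(t)=\max_{[t-\alpha,\,t]}f'$$

are positive, and their ratio tends to $1$ as $t\to-\infty$. Indeed, under (b) they have the same positive limit. Under (a), $f'$ is non-increasing and is positive near $-\infty$, so

$$\log\frac{\Lambda(t)}{\lambda(t)}=\log\frac{f'(t-\alpha)}{f'(t)}=-\int_{t-\alpha}^{t}\frac{f''}{f'}\ \longrightarrow\ 0.$$

Choose $T_f<T_1$ such that $0<\Lambda(t)<\rho\lambda(t)$ for all $t<T_f$. Fix such a $t$, and write $\ell(x)=f(t)-f(t-x)$. Integrating $f'$ gives

$$\ell(x)\le\Lambda x\quad(0\le x\le\alpha),\qquad\qquad \ell(x)\ge\lambda x\quad(0\le x\le\infty).\tag{3}$$

*Means.* Starting from a node $i\ne d$, let $\sigma$ be any strategy that follows $\mathcal T$, and let $\pi$ be any strategy whose first arc is $(i,j)\notin\mathcal T$.

Given the past and the arc $e$ just selected, the next cost has mean at most $m_e$, with equality under $\mathbf p^*$. Sum over the steps of the trip, using monotone convergence. The expected cost of any strategy is thus at most the expected length of its walk, with equality under $\mathbf p^*$.

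The walk of $\sigma$ always has length $M_i$. The walk of $\pi$ always has length at least $m_{ij}+M_j$, its length being infinite if it never arrives. By (2), for every scenario $\mathbf p$,

$$\mathbb E_{\mathbf p}[X_\sigma]\le M_i,\qquad\qquad \mathbb E_{\mathbf p^*}[X_\pi]\ge\rho M_i.\tag{4}$$

*Comparison.* We have $X_\sigma\le\alpha$ and $M_i>0$. So (3) and (4) give, for every $\mathbf p$,

$$\mathbb E_{\mathbf p}[\ell(X_\sigma)]\ \le\ \Lambda M_i\ <\ \lambda\rho M_i\ \le\ \mathbb E_{\mathbf p^*}[\ell(X_\pi)].\tag{5}$$

The two middle terms do not depend on $\mathbf p$. Subtracting from $f(t)$ therefore yields $W_{i,t}(\sigma)>W_{i,t}(\pi)$. Hence no optimal policy selects $(i,j)$ with remaining budget $t<T_f$. ∎

In Case 1, an optimal policy thus crosses at most $\max(T-T_f,0)/\delta^{\inf}+|\mathcal V|$ arcs, which excludes infinite cycling.

The proof also gives explicit thresholds, since any constants with $0<\Lambda<\rho\lambda$ that satisfy (3) will do.

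**Example 1.** For $f(t)=t\cdot1_{t\le0}$, take $\lambda=\Lambda=1$ and $T_f=0$. For $f(t)=-t^2\cdot1_{t\le0}$ and $t<0$, we have $\ell(x)=(2|t|+x)x$. Taking $\lambda=2|t|$ and $\Lambda=2|t|+\alpha$ gives

$$T_f=-\frac{\alpha}{2(\rho-1)}.$$

Let $\beta$ be the least value of $m_{ij}+M_j-M_i$ over arcs outside $\mathcal T$ with $i\neq d$, assuming there is one. The choice $\rho=1+\beta/\max_iM_i$ satisfies (2) and recovers the threshold stated by FBJ.

## 4. Extensions

### 4.1. Relaxing the notion of optimality

A randomized policy could be required to be optimal only before it draws its next arc, or only at the start of the trip. FBJ set randomization aside with a brief appeal to independence and rectangularity. The next result justifies that reduction below the threshold.

**Proposition 1.** *In Case 1, let $T_f$ be as in the proof of Theorem 1.*

1. *For $i\ne d$ and $t<T_f$, the function $W_{i,t}$ has a deterministic Markov maximizer. Every maximizer, randomized or not, selects its first arc in $\mathcal T$ with probability one.*
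2. *In a nominal problem with finite value, every strategy that attains (1) almost surely follows $\mathcal T$ once the remaining budget is below $T_f$.*

The proof is in Appendix A.1.

Part 2 has no robust analogue valid under every scenario, so Bellman's principle has to be part of the meaning of Theorem 1. The gap between worst-case optimality and Bellman optimality is well known; see Delage and Iancu (2015). Here it takes the following form.

**Example 2.** Let $f(t)=t$. The arc $(s,a)$ may have any distribution on $[1,3]$, and the arcs $(a,d)$, $(a,b)$ and $(b,a)$ cost $1$. The value of (1) is $T-4$.

Consider the strategy that goes from $a$ straight to $d$ unless the first cost was exactly $1$. In that event, it tosses a fair coin at each visit to $a$ to choose between $b$ and $d$, and so makes one loop on average. Its expected cost is at most $4$ in every scenario, so it attains (1). Yet when the first cost is $1$, it leaves $\mathcal T$ at arbitrarily low budgets with positive probability.

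### 4.2. Relaxing conditions (a) and (b)

In Section 3, concavity serves only to extend the lower bound in (3) to large $x$. Truncating the cost removes this need.

**Proposition 2.** *Let $f$ be strictly increasing on some half-line $(-\infty,T_1)$. The following are equivalent.*

1. *For every $x>0$,*
$$g_t(x):=\frac{f(t)-f(t-x)}{f(t)-f(t-1)}\ \longrightarrow\ x\qquad\text{as }t\to-\infty.$$
2. *For every graph and all ambiguity sets as in Section 2, there is a $T_f$ such that, for $i\ne d$ and $t<T_f$, no strategy that starts with a given arc outside $\mathcal T$ maximizes $W_{i,t}$.*

The proof is in Appendix A.2.

The first condition says that $y\mapsto-f(-\log y)$ belongs to de Haan's class $\Pi$ (Bingham et al. 1987, Chapter 3). It holds whenever $f$ is $C^2$ with $f'>0$ and $f''/f'\to0$, because then $f'(t-x)/f'(t)\to1$ uniformly for bounded $x$. Concavity can therefore be deleted from (a). For instance, the conclusion of Case 1 holds for $f(t)=\arctan t$, which satisfies neither (a) nor (b).

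## Appendix A. Proofs of the extensions

### A.1. Proof of Proposition 1

*Part 1.* We use a standard selection theorem (Bertsekas and Shreve 1978, Propositions 7.32 and 7.33). If $I$ is an interval, $P$ is compact and metrizable, and $\phi:I\times P\to\mathbb R$ is continuous, then $r\mapsto\min_p\phi(r,p)$ is continuous and a minimizer can be chosen as a Borel function of $r$.

For $r<T_f$ and $k\neq d$, set

$$v_d(r)=f(r),\qquad v_{kl}(r)=\min_{p\in\mathcal P_{kl}}\mathbb E_{c\sim p}[v_l(r-c)],\qquad v_k(r)=\max_{l:\,(k,l)\in\mathcal T}v_{kl}(r).$$

Induction in increasing order of $M_k$ shows that each $v_k$ is well defined and continuous. The middle formula then defines $v_{kl}$ for arcs outside $\mathcal T$ too. Borel minimizers define a scenario $\mathbf p^\circ$. The maximizers, with ties broken in a fixed order, define a deterministic Markov strategy $\sigma$ that follows $\mathcal T$.

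By the same induction, $\sigma$ earns at least $v_k(r)$ in expectation from $(k,r)$ in every scenario, with equality under $\mathbf p^\circ$. Thus $v_k(r)=W_{k,r}(\sigma)$, which lies in $[f(r-\alpha),f(r)]$. Likewise, $v_{kl}(r)$ is the worst-case value of crossing $(k,l)$ and then using $\sigma$. By the definition of $v_k$ and by (5),

$$v_{kl}(r)\le v_k(r),\qquad\text{with strict inequality if }(k,l)\notin\mathcal T.\tag{6}$$

Let $\pi$ be any strategy with $W_{i,t}(\pi)>-\infty$, and let $\theta_j$ be the probability that it starts with $(i,j)$. Run it under $\mathbf p^\circ$. Then $\ell(X_\pi)$ is integrable, so by (3) the trip ends almost surely.

Let $Z_n=v_k(r)$, where $(k,r)$ is the state after $n$ arcs, frozen on arrival. We have $\mathbb E[Z_1]=\sum_j\theta_jv_{ij}(t)$ and $Z_n\to f(t-X_\pi)$. By (6), $\mathbb E[Z_n]$ is non-increasing in $n$.

For $r<T_f$, we have $f'(r-\alpha)\le\Lambda(r)<\rho\lambda(r)\le\rho f'(r)$. Integrating over $[t-X_\pi,t]$ gives the last inequality in

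$$0\le f(t)-Z_n\le\ell(X_\pi+\alpha)\le\ell(\alpha)+\rho\,\ell(X_\pi).$$

Dominated convergence now yields

$$W_{i,t}(\pi)\le\mathbb E_{\mathbf p^\circ}[f(t-X_\pi)]\le\sum_j\theta_jv_{ij}(t)\le v_i(t)=W_{i,t}(\sigma).$$

So $\sigma$ is a maximizer. By (6), the last inequality is strict if $\theta_j>0$ for some $(i,j)\notin\mathcal T$.

*Part 2.* Let $\pi$ attain (1). Let $B$ be the event that it ever selects an arc outside $\mathcal T$ with remaining budget below $T_f$. At the first such selection, follow $\mathcal T$ to the destination instead. The modified trip is generated by a strategy, namely the conditional law of its next arc given its history.

The payoff is unchanged outside $B$. On $B$, condition on the history and the selected arc at the time of the switch. By (5), the conditional expected payoff strictly increases. Since $\pi$ attains the finite optimal value, $B$ has probability zero. ∎

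### A.2. Proof of Proposition 2

*1 implies 2.* Choose $K\ge\alpha$ such that $\rho'=\rho/(1+\alpha/K)>1$. The functions $g_t$ are increasing and have a continuous pointwise limit, so

$$\varepsilon_t=\sup_{0\le x\le K}|g_t(x)-x|\longrightarrow0.$$

Take $\sigma$ and $\pi$ as in (4), which does not involve $f$. Let $\pi'$ imitate $\pi$ until the cost spent is at least $K$, and follow $\mathcal T$ afterwards. If $X_\pi<K$, then $X_{\pi'}=X_\pi$. Otherwise,

$$X_{\pi'}\le K+\delta^{\sup}+(|\mathcal V|-1)\delta^{\sup}=K+\alpha.$$

In both cases $X_{\pi'}\le(1+\alpha/K)\min(X_\pi,K)$. Since $\pi'$ has the same first arc as $\pi$, applying (4) to $\pi'$ gives $\mathbb E_{\mathbf p^*}[\min(X_\pi,K)]\ge\rho'M_i$.

For all sufficiently negative $t$ we have $2\varepsilon_t<(\rho'-1)\delta^{\inf}$. As $M_i\ge\delta^{\inf}$, every scenario $\mathbf p$ then satisfies

$$\mathbb E_{\mathbf p}[g_t(X_\sigma)]\le M_i+\varepsilon_t<\rho'M_i-\varepsilon_t\le\mathbb E_{\mathbf p^*}[g_t(\min(X_\pi,K))]\le\mathbb E_{\mathbf p^*}[g_t(X_\pi)].$$

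Because $g_t$ is a positive multiple of $\ell$, this gives $W_{i,t}(\sigma)>W_{i,t}(\pi)$.

*2 implies 1.* Fix $x>0$ and $q_1,q_2\in(0,1)$. Join $s$ to $d$ by two internally disjoint routes, each made of two arcs of cost $1$. On the first arc of route 1, add a surcharge $x$ with probability $q_1$. On the first arc of route 2, add a surcharge $1$ with probability $q_2$.

From budget $t+2$, the routes have values $f(t)-q_1\ell(x)$ and $f(t)-q_2\ell(1)$, and at least one of them is optimal. If $x<q_2/q_1$, route 2 starts outside $\mathcal T$. Statement 2 then forces $g_t(x)<q_2/q_1$ for all sufficiently negative $t$. Symmetrically, $x>q_2/q_1$ forces $g_t(x)>q_2/q_1$ for all sufficiently negative $t$. Since $q_2/q_1$ can be any positive number, $g_t(x)\to x$. ∎
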